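# A short proof of homogenization for advection by a locally stationary Gaussian flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komorowski and Chojecki studied a particle carried by an incompressible, quasi-periodic Ornstein–Uhlenbeck flow whose statistics vary slowly in space. Their main theorem states that the rescaled trajectory converges to a diffusion. We give a short, self-contained proof in every dimension. It rests on two estimates: an energy inequality for Hermite coefficients and a Gaussian moment bound. The proof also shows that the limit generator is $\frac12\nabla\cdot A\nabla$. This simplifies the original drift formula and restores a term omitted from it.

## 1. Introduction

### The model

Fix $\gamma\in(0,1)$ and put $I=[\gamma,1/\gamma]$. For $j=1,\dots,n$, fix a vector $k_j\in\mathbb R^d$, a real antisymmetric $d\times d$ matrix $J_j$, and real functions $\alpha_j,\sigma_j\in C_b^2(\mathbb R^d)$, with $\alpha_j$ taking values in $I$.

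Let $W_j$ be independent two-sided complex Brownian motions, each with independent standard real and imaginary parts. For $r\in I$, the stationary Ornstein–Uhlenbeck process of rate $r$ is
$$
\xi_j(t,r)=\sqrt{2r}\int_{-\infty}^te^{-r(t-s)}dW_j(s)
=\sqrt{2r^3}\int_0^\infty e^{-rs}\big(W_j(t)-W_j(t-s)\big)\,ds .
$$
We use the second expression. It is smooth in $r$, and all its $r$-derivatives are continuous in $(t,r)$. The velocity field and the trajectory are
$$
v^\varepsilon(t,x)=\sum_jJ_j\nabla_x\Big[\sigma_j(x)\operatorname{Re}\Big(e^{-ik_j\cdot x/\varepsilon}\,\xi_j\big(t/\varepsilon^2,\alpha_j(x)\big)\Big)\Big],
$$
$$
\dot X^\varepsilon(t)=v^\varepsilon(t,X^\varepsilon(t)),\qquad X^\varepsilon(s_0)=x_0 .
$$
Almost surely, $v^\varepsilon$ is divergence free, and it is bounded and Lipschitz in $x$ on bounded time intervals. So the trajectory exists and is unique.

The model of [KC] is the case where $j$ runs over triples $(\iota,l,m)$ with $l<m$, the vector $k_j$ depends only on $\iota$, $J_j=e_me_l^{\mathsf T}-e_le_m^{\mathsf T}$, and $\inf\sigma_j>0$. The amplitudes there are the real and imaginary parts of $\sigma_j(y)\xi_j(t,\alpha_j(y))$.

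### The theorem

Write $z_j=a_j+ib_j$, and let $\nu$ be the standard Gaussian measure on $\mathbb C^n=\mathbb R^{2n}$. Define
$$
w(x,z)=\sum_j\sigma_j(x)\,b_j\,J_jk_j,\qquad D=\sum_jk_j\,(b_j\partial_{a_j}-a_j\partial_{b_j}),
$$
$$
S=\sum_j\alpha_j(x)\big(\partial_{a_j}^2+\partial_{b_j}^2-a_j\partial_{a_j}-b_j\partial_{b_j}\big),\qquad L=S+w\cdot D .
$$
The operator $L$ acts on $z$, with $x$ as a parameter. The corrector $\chi=(\chi_1,\dots,\chi_d)$, constructed in Lemma 1, solves $-L\chi=w$ and has $\int\chi\,d\nu=0$. Put
$$
A_{lq}(x)=2\sum_j\alpha_j(x)\int\big(\partial_{a_j}\chi_l\,\partial_{a_j}\chi_q+\partial_{b_j}\chi_l\,\partial_{b_j}\chi_q\big)\,d\nu . \tag{1}
$$

**Theorem.** *For every $(s_0,x_0)$, as $\varepsilon\to0$, the process $X^\varepsilon$ converges in law in $C([s_0,\infty);\mathbb R^d)$ to the diffusion that starts from $x_0$ at time $s_0$ and has generator*
$$
\bar Lf=\tfrac12\nabla\cdot(A\nabla f)=\tfrac12\sum_{l,q}A_{lq}\,\partial_l\partial_qf+\sum_qB_q\,\partial_qf,\qquad B_q=\tfrac12\sum_l\partial_lA_{lq}.
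$$

The solution of $\partial_t\theta+v^\varepsilon\cdot\nabla\theta=0$ with $\theta(\tau,\cdot)=\varphi$ is $\theta(s_0,x_0)=\varphi(X^\varepsilon(\tau))$. For bounded continuous $\varphi$, the theorem therefore gives convergence of its law and of its mean.

This is the main theorem of [KC], with one necessary correction. The matrix $A$ is the same, but the drift formula printed in the arXiv version of [KC] omits an Itô covariation term. Section 6 shows by an example that the printed formula cannot hold in general. It also shows that the formula equals our $B$ once the term is restored.

### Previous work and what is new

For stationary Markovian flows, diffusion limits were obtained by Carmona and Xu [CX], Fannjiang and Komorowski [FK] and Koralov [Ko], among others. Rhodes [R] treated locally stationary media with molecular diffusion.

For the present model, the only earlier proof I know is that of [KC], which is written out for $d=2$. General diffusion approximation theorems such as [PV, RX] do not apply directly. When the $\alpha_j$ vary, the particle and the amplitudes it sees do not form a closed finite system of stochastic equations; see (8) below.

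The present proof makes the following replacements.

| Task | In [KC] | Here |
|---|---|---|
| Construction and regularity of correctors | $L^p$ semigroup bounds, Feynman–Kac, Malliavin calculus with a control, the Bismut–Elworthy–Li formula, Meyer's inequalities | One $L^2$ inequality for polynomials (Lemma 1) |
| Bounds along the trajectory | Growth bounds from all $L^p$ norms, and the Borell–Fernique–Talagrand theorem | The fundamental theorem of calculus in $r$ (Lemma 2) |
| Drift | A formula involving auxiliary correctors | One integration by parts, (12) |

The divergence form of the generator is also new for this model. The proof allows $A$ to be degenerate and $\sigma_j$ to vanish.

Several ideas are borrowed. The perturbed test function method is classical [PSV, Ku]. Weighting Hermite components by their degree comes from the graded sector method [LY, SVY, KLO]. Hermite expansions were used for stationary flows in [Ko, KLO]. The operators $L_j$ below appear, up to complex conjugation, in [KC]. Lemma 2 uses the idea behind Rice's bound for the maximum of a smooth Gaussian process.

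We use standard facts on Hermite polynomials, Sobolev's inequality, and basic stochastic calculus and weak convergence. The only other result we quote is the following.

**Uniqueness** [SV, Theorems 5.2.3 and 6.3.4]. *If $A\in C_b^2$ is symmetric and nonnegative, then $A^{1/2}$ is Lipschitz. If also $B$ is bounded and Lipschitz, then the martingale problem for $\frac12\sum A_{lq}\partial_l\partial_q+B\cdot\nabla$ on $C_c^\infty(\mathbb R^d)$ has exactly one solution from each starting point.*

## 2. The cell problems

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the complex space $L^2(\nu)$. Let $\mathcal H_p$ be the span of the Hermite polynomials of total degree $p$, and let $F_p$ be the component of $F$ in $\mathcal H_p$. Set
$$
\|F\|_m^2=\sum_{p\ge0}(1+p)^m\|F_p\|^2,\qquad \mathcal S=\{F:\|F\|_m<\infty\text{ for all }m\in\mathbb N\}.
$$
Polynomials are dense in $\mathcal S$.

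For a real coordinate $a$, the operator $\partial_a$ maps $\mathcal H_p$ to $\mathcal H_{p-1}$ with norm at most $\sqrt p$. Its adjoint $\partial_a^*=a-\partial_a$ maps $\mathcal H_{p-1}$ to $\mathcal H_p$ with the same norm. Hence every differential operator with polynomial coefficients is continuous on $\mathcal S$.

For $\zeta\in\mathbb C$ put $\psi(\zeta)=e^{|\zeta|^2/2}(1+|\zeta|^2)^{-6}$. There are $m$ and $C$ such that
$$
|F(z)|^2\le C\|F\|_m^2\prod_j\psi(z_j),\qquad F\in\mathcal S. \tag{2}
$$
To see this for a polynomial $F$, apply the Sobolev embedding $H^{n+1}(\mathbb R^{2n})\subset L^\infty$ to $Fe^{-|z|^2/4}\prod_j(1+|z_j|^2)^3$. Each derivative of this function has the form $(PF)e^{-|z|^2/4}$, where $P$ is a differential operator with polynomial coefficients. Its $L^2(dz)$ norm is a constant times $\|PF\|$. The general case follows by density. Applying (2) to derivatives shows that elements of $\mathcal S$ are smooth.

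For $\kappa=0,1,2$, let $\mathcal C^\kappa$ consist of the functions $F(x,z)$ such that $x\mapsto F(x,\cdot)\in\mathcal S$ is of class $C_b^\kappa$ in every norm $\|\cdot\|_m$. By (2), if $F\in\mathcal C^1$, then $F$, $\nabla_xF$ and all their $z$-derivatives are jointly continuous.

Define
$$
L_0=L,\qquad L_j=L-\alpha_j-i\,k_j\cdot w\quad(1\le j\le n).
$$

**Lemma 1.** *Let $\kappa\le2$ and $g\in\mathcal C^\kappa$. For $j\ge1$, the equation $L_jF=g$ has a unique solution $F\in\mathcal C^\kappa$. The same holds for $j=0$ within the class of functions of zero $\nu$-mean.*

*Proof.* When $j=0$, all functions below have mean zero, so only degrees $p\ge1$ occur. No constant depends on $x$.

*Structure of the operator.* We have $-S=\sum_j\alpha_j(\partial_{a_j}^*\partial_{a_j}+\partial_{b_j}^*\partial_{b_j})$. This operator preserves $\mathcal H_p$ and is at least $\gamma p$ there.

The operator $b\partial_a-a\partial_b=\partial_b^*\partial_a-\partial_a^*\partial_b$ is skew-symmetric, preserves $\mathcal H_p$, and has norm at most $2p$ there. Moreover
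$$
D\cdot w=-\sum_j\sigma_j\,a_j\,(k_j\cdot J_jk_j)=0 ,
$$
so $w\cdot D$ is skew-symmetric. In particular, $LF$ always has mean zero.

Since $w$ is linear in $z$, it follows that $-L_j=T+K$, where:

- $T$ is symmetric, preserves $\mathcal H_p$, and is at least $\frac\gamma2(1+p)$ there;
- $K$ is skew-symmetric and maps $\mathcal H_p$ into $\mathcal H_{p-1}\oplus\mathcal H_{p+1}$, with norm at most $C(1+p)^{3/2}$.

*The energy inequality.* Fix $m$. Let $\rho_p=(R+p)^m$, with $R\ge1$ to be chosen, and write $\rho F=\sum_p\rho_pF_p$. For a polynomial $F$, skew-symmetry gives
$$
\operatorname{Re}\langle KF,\rho F\rangle=\sum_p(\rho_{p+1}-\rho_p)\operatorname{Re}\langle KF_p,F_{p+1}\rangle .
$$
We have $\rho_{p+1}-\rho_p\le C_m\rho_p/(R+p)$ and $(1+p)^{1/2}/(R+p)\le R^{-1/2}$. Therefore
$$
|\operatorname{Re}\langle KF,\rho F\rangle|\le C_mR^{-1/2}\sum_p\rho_p(1+p)\|F_p\|^2 ,
$$
with $C_m$ independent of $R$. Choose $R$ so that $C_mR^{-1/2}\le\gamma/4$. Then
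$$
\operatorname{Re}\langle-L_jF,\rho F\rangle\ge\frac\gamma4\sum_p\rho_p\|F_p\|^2 .
$$
Let $\Pi_N$ be the orthogonal projection onto degrees at most $N$. The weights $\rho_p$ are comparable to $(1+p)^m$, so the Cauchy–Schwarz inequality gives
$$
\|F\|_m\le C'_m\|\Pi_NL_jF\|_m\qquad\text{whenever }\deg F\le N, \tag{3}
$$
with $C'_m$ independent of $N$. By density,
$$
\|F\|_m\le C'_m\|L_jF\|_m,\qquad F\in\mathcal S. \tag{4}
$$
This proves uniqueness.

*Existence.* Fix $x$. By (3), $\Pi_NL_j$ is injective on the polynomials of degree at most $N$, hence bijective. Let $F^N$ solve $\Pi_NL_jF^N=\Pi_Ng$. By (3), the sequence $F^N$ is bounded in every norm $\|\cdot\|_m$.

Take a subsequence along which every Hermite coefficient converges. The bound in $\|\cdot\|_{m+1}$ makes it converge in $\|\cdot\|_m$, for every $m$. The limit $F\in\mathcal S$ solves $L_jF=g$.

*Dependence on $x$.* By (4), $F(x)$ is bounded in every norm, uniformly in $x$. The operator $L_j(x)$ is a finite linear combination of fixed continuous operators on $\mathcal S$, with coefficients in $C_b^2(\mathbb R^d)$. Apply (4) to the identity
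$$
L_j(x)\big(F(y)-F(x)\big)=g(y)-g(x)-\big(L_j(y)-L_j(x)\big)F(y).
$$
It shows that $F$ is continuous, which is the case $\kappa=0$. If $\kappa\ge1$, it then shows that the difference quotients converge, and that
$$
L_j\,\partial_{x_l}F=\partial_{x_l}g-(\partial_{x_l}L_j)F .
$$
Induction on $\kappa$ finishes the proof. ∎

Since $w\in\mathcal C^2$ has mean zero, Lemma 1 gives $\chi\in\mathcal C^2$, which is real by uniqueness. Thus $A$ is symmetric, nonnegative and of class $C_b^2$.

We will also need the identity
$$
\int w_l\,\chi_q\,d\nu=\tfrac12A_{lq}. \tag{5}
$$
To prove it, put $\check F(z)=F(-z)$. Since $L^*=S-w\cdot D$ and $w$ is odd, we have $L^*\check F=(LF)^\vee$, and so $L^*\check\chi_l=w_l$. Hence
$$
\langle w_l,\chi_q\rangle=\langle\check\chi_l,L\chi_q\rangle=-\langle\check\chi_l,w_q\rangle=\langle\chi_l,w_q\rangle .
$$
The first and last expressions add up to $-2\langle S\chi_l,\chi_q\rangle=A_{lq}$, which proves (5).

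## 3. A moment bound

From now on, a prime on $\xi_j$ denotes the operation $2r\partial_r$. Thus $\xi_j'=2r\partial_r\xi_j$, $\xi_j''=2r\partial_r\xi_j'$, and so on. Define
$$
\Phi_j(t,r)=\psi(\xi_j)\big(1+|\xi_j'|^2+|\xi_j''|^2\big)^3,\qquad Y(t)=\prod_j\sup_{r\in I}\Phi_j(t,r).
$$
The process $Y$ is continuous and stationary.

**Lemma 2.** $\mathbb E\,Y(0)<\infty$.

*Proof.* The factors are independent, so we treat one of them and drop $j$ and $t$. We have
$$
\sup_I\Phi\le\Phi(\gamma)+\int_I|\partial_r\Phi|\,dr .
$$
Since $|\nabla\psi(\zeta)|\le C(1+|\zeta|)\psi(\zeta)$,
$$
\Phi+|\partial_r\Phi|\le C\,\psi(\xi)\big(1+|\xi|+|\xi'|+|\xi''|+|\xi'''|\big)^8 .
$$
For fixed $r$, the vector $(\xi,\xi',\xi'',\xi''')$ is centered Gaussian, and $\xi$ is standard in $\mathbb R^2$. The other components are linear functions of $\xi$ plus Gaussian variables independent of $\xi$. The coefficients and variances are bounded for $r\in I$.

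Condition on $\xi$. The factor $e^{|\xi|^2/2}$ in $\psi$ cancels the Gaussian density, so, uniformly in $r\in I$,
$$
\mathbb E\big[\Phi+|\partial_r\Phi|\big]\le C\int_{\mathbb R^2}\frac{(1+|\zeta|)^8}{(1+|\zeta|^2)^6}\,d\zeta<\infty. \qquad ∎
$$

## 4. Itô's formula along the trajectory

By stationarity in time we may take $s_0=0$. Let $\varepsilon\le1$ and write $X=X^\varepsilon$. We use the filtration generated by the increments of the $W_j$ up to time $t/\varepsilon^2$. The process $X$ is adapted and has $C^1$ paths. Put
$$
(Z_j,Z_j',Z_j'')(t)=e^{-ik_j\cdot X(t)/\varepsilon}\,(\xi_j,\xi_j',\xi_j'')\big(t/\varepsilon^2,\alpha_j(X(t))\big).
$$
In stochastic differentials, functions of $(x,z,z')$ are evaluated at $(X,Z,Z')$. We write $z_j'=a_j'+ib_j'$.

Call a continuous adapted process $Q$ *tame* if
$$
|Q(t)|^2\le C\,Y(t/\varepsilon^2) \tag{6}
$$
for a deterministic $C$ independent of $t$ and $\varepsilon$. Since $\psi$ is rotation invariant, (2) gives the following rule.

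> If $F\in\mathcal C^0$ and $P$ is a polynomial of degree at most 3 in the real coordinates of $(Z',Z'')$, then $P(Z',Z'')F(X,Z)$ is tame.

Below, $Q$ denotes a tame process, and $M$ denotes a finite sum of integrals of tame processes against standard Brownian motions. Both may change from line to line. By Lemma 2, $\mathbb E|Q(t)|^2$ is bounded in $t$ and $\varepsilon$, and $M$ is a square integrable martingale.

Let $\beta_j=\nabla\alpha_j/(2\alpha_j)$. Carrying out the differentiation in $v^\varepsilon$ gives
$$
\dot X=\varepsilon^{-1}w+u,\qquad u=u_0+\sum_j\sigma_j\,a_j'\,J_j\beta_j,\qquad u_0=\sum_ja_j\,J_j\nabla\sigma_j . \tag{7}
$$

The function $\xi_j-\sqrt{2r}\,W_j$ is $C^1$ in $(t,r)$, with time derivative $-r\xi_j$. Applying $2r\partial_r$ shows that $\xi_j'-\sqrt{2r}\,W_j$ is also $C^1$, with time derivative $-r(\xi_j'+2\xi_j)$. The ordinary chain rule and the product rule therefore give
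$$
\begin{aligned}
dZ_j&=\Big[-\varepsilon^{-2}\alpha_jZ_j+\dot X\cdot\big(-i\varepsilon^{-1}k_jZ_j+\beta_jZ_j'\big)\Big]dt+\varepsilon^{-1}\sqrt{2\alpha_j}\,d\widetilde W_j,\\
dZ_j'&=\Big[-\varepsilon^{-2}\alpha_j(Z_j'+2Z_j)+\dot X\cdot\big(-i\varepsilon^{-1}k_jZ_j'+\beta_jZ_j''\big)\Big]dt+\varepsilon^{-1}\sqrt{2\alpha_j}\,d\widetilde W_j .
\end{aligned}\tag{8}
$$
Here $d\widetilde W_j=e^{-ik_j\cdot X/\varepsilon}\,d\big(\varepsilon W_j(t/\varepsilon^2)\big)$. By Lévy's theorem, the $\widetilde W_j$ are independent complex Brownian motions.

Put $\widetilde\nabla=\nabla_x+\sum_j\beta_j(a_j'\partial_{a_j}+b_j'\partial_{b_j})$, and let $F\in\mathcal C^1$. Itô's formula needs only one derivative in $x$, because $X$ is $C^1$. It gives
$$
dF=\Big[\varepsilon^{-2}LF+\varepsilon^{-1}\big(u\cdot DF+w\cdot\widetilde\nabla F\big)+u\cdot\widetilde\nabla F\Big]dt+\varepsilon^{-1}dM. \tag{9}
$$
The covariation of $Z_j'$ and $F$ is $2\varepsilon^{-2}\alpha_j(\partial_{a_j}F+i\partial_{b_j}F)\,dt$. Combining this with (8) and (9), we get
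$$
d(Z_j'F)=\Big[\varepsilon^{-2}\big(Z_j'L_jF-\Gamma_jF\big)+\varepsilon^{-1}Q\Big]dt+\varepsilon^{-1}dM, \tag{10}
$$
where
$$
\Gamma_j=2\alpha_j(z_j-\partial_{a_j}-i\partial_{b_j})=2\alpha_j(\partial_{a_j}^*+i\partial_{b_j}^*).
$$
The remainder in (10) is
$$
Q=Z_j'\big(u\cdot DF+(w+\varepsilon u)\cdot\widetilde\nabla F-i(k_j\cdot u)F\big)+Z_j''F\,(w+\varepsilon u)\cdot\beta_j .
$$
It has degree at most 3 in $(Z',Z'')$, so it is tame. Note also that $\int\Gamma_jF\,d\nu=0$, since $\langle\partial^*F,1\rangle=0$.

## 5. Proof of the theorem

### Step 1: tightness

Let $\widehat X=X+\varepsilon\chi(X,Z)$. In (7) and (9), the terms of order $\varepsilon^{-1}$ cancel, because $L\chi=-w$. So
$$
d\widehat X=Q\,dt+dM,\qquad \widehat X(0)\to x_0\ \text{ in }L^2 .
$$
Fix a time horizon $\tau$. For all $\lambda,\delta>0$, splitting $Y$ at level $\lambda$ gives
$$
\mathbb E\sup_{\substack{0\le s\le t\le\tau\\ t-s\le\delta}}\int_s^tY(s'/\varepsilon^2)\,ds'\le\lambda\delta+\tau\,\mathbb E\big[Y(0);\,Y(0)>\lambda\big].
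$$
By (6) and Lemma 2, the moduli of continuity of $\int Q\,dt$ and $\langle M\rangle$ on $[0,\tau]$ therefore tend to zero in probability as $\delta\to0$, uniformly in $\varepsilon$.

Each coordinate of $M$ is a Brownian motion run at its own quadratic variation, and $\langle M\rangle_\tau$ is bounded in $L^1$. So the same statement holds for the modulus of continuity of $M$. Hence $\widehat X$ is tight.

To pass to $X$, put $t_p=p\varepsilon^2$. Both $\chi$ and $\varepsilon\dot X$ are tame, so for $t\in[t_p,t_{p+1}]$,
$$
|X(t)-\widehat X(t_p)|\le C\varepsilon U_p,\qquad U_p=Y(p)^{1/2}+\int_p^{p+1}Y(s)^{1/2}ds .
$$
The variables $U_p$ are identically distributed and square integrable. Thus, for every $\delta>0$,
$$
\mathbb P\Big(\max_{0\le p\le\tau/\varepsilon^2}\varepsilon U_p>\delta\Big)\le\frac{\tau+1}{\delta^2}\,\mathbb E\big[U_0^2;\,U_0>\delta/\varepsilon\big]\longrightarrow0 .
$$
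Together with the tightness of $\widehat X$, this gives $\sup_{t\le\tau}|X(t)-\widehat X(t)|\to0$ in probability. So $X^\varepsilon$ is tight along every sequence $\varepsilon\to0$.

### Step 2: the averaged generator

Fix a real $f\in C_c^\infty(\mathbb R^d)$, and put $f_1=\chi\cdot\nabla f\in\mathcal C^2$. Since $Lf_1=-w\cdot\nabla f$, equations (7) and (9) give
$$
d(f+\varepsilon f_1)=(g+\varepsilon Q)\,dt+dM,\qquad g=u\cdot(\nabla f+Df_1)+w\cdot\widetilde\nabla f_1 . \tag{11}
$$
The function $g$ is affine in $(a',b')$. We can therefore write $g=g_0+\operatorname{Re}\sum_{j\ge1}z_j'g_j$ with $g_0,\dots,g_n\in\mathcal C^1$, where
$$
g_0=u_0\cdot(\nabla f+Df_1)+w\cdot\nabla_xf_1 .
$$
Antisymmetry of $J_j$ gives
$$
D\cdot u_0=\sum_jb_j\,k_j\cdot J_j\nabla\sigma_j=-\nabla_x\cdot w .
$$
Also, $u_0$ has mean zero and $D$ is skew-symmetric. Using (5), we obtain
$$
\int g_0\,d\nu=\int\big[(\nabla_x\cdot w)f_1+w\cdot\nabla_xf_1\big]d\nu=\nabla_x\cdot\int wf_1\,d\nu=\bar Lf . \tag{12}
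$$

### Step 3: the martingale problem

By Lemma 1 there are $\phi_0,\dots,\phi_n\in\mathcal C^1$ with
$$
L_j\phi_j=-g_j\quad(j\ge1),\qquad L\phi_0=\bar Lf-g_0+\operatorname{Re}\sum_{j\ge1}\Gamma_j\phi_j .
$$
The last right-hand side has mean zero, by (12) and because $\int\Gamma_j\phi_j\,d\nu=0$.

Put $f_2=\phi_0+\operatorname{Re}\sum_{j\ge1}z_j'\phi_j$. By (9) and (10),
$$
d(\varepsilon^2f_2)=(\bar Lf-g+\varepsilon Q)\,dt+\varepsilon\,dM .
$$
Adding (11) gives
$$
d(f+\varepsilon f_1+\varepsilon^2f_2)=(\bar Lf+\varepsilon Q)\,dt+dM .
$$
The processes $f_1$, $f_2$ and $Q$ are tame. So, for $0\le s<t$ and any bounded continuous function $h$ of the path on $[0,s]$,
$$
\mathbb E\Big[h(X)\Big(f(X(t))-f(X(s))-\int_s^t\bar Lf(X(s'))\,ds'\Big)\Big]=O(\varepsilon).
$$
The expression inside the expectation is a bounded continuous function of the path. Hence every limit point of the laws of $X^\varepsilon$ solves the martingale problem for $\bar L$ from $x_0$.

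Since $A\in C_b^2$ and $B\in C_b^1$, this problem has exactly one solution. With Step 1, this proves the theorem. ∎

## 6. Comparison with the drift formula of [KC]

This section is not used in the proof. Assume $\inf\sigma_j>0$.

The paper [KC] uses the variables $\mathfrak a_j=\sigma_ja_j$ and $\mathfrak b_j=\sigma_jb_j$. Under this change of variables, its generator, invariant measure and corrector become $L$, $\nu$ and $\chi$, and its diffusion matrix becomes (1).

Fix $q$. In the expansion of $X_q+\varepsilon\chi_q$ in [KC], the derivatives of the two $j$-th amplitudes in the $l$-th slow variable have coefficients
$$
F_{jl}=J_je_l\cdot(e_q+D\chi_q)+w_l\,\partial_{\mathfrak a_j}\chi_q,\qquad G_{jl}=w_l\,\partial_{\mathfrak b_j}\chi_q .
$$
We have read these directly from the term called $\mathcal W_q^1$ there, keeping the signs imposed by antisymmetry. The authors solve
$$
(L-\alpha_j+ik_j\cdot w)(\Theta^1_{jl}+i\Theta^2_{jl})=F_{jl}+iG_{jl} \tag{13}
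$$
and give the $q$-th component of the drift as
$$
\int w\cdot(\nabla_x\chi_q)_{\mathfrak a,\mathfrak b}\,d\nu+\sum_{j,l}c_{jl}\int\big(\mathfrak a_j\Theta^1_{jl}+\mathfrak b_j\Theta^2_{jl}\big)d\nu, \tag{14}
$$
with $c_{jl}=\partial_l\alpha_j$. The subscript means that $\mathfrak a,\mathfrak b$ are held fixed.

**The corrected formula.** *Expression (14) equals our $B_q$ when*
$$
c_{jl}=\partial_l\alpha_j-\frac{\partial_l(\alpha_j\sigma_j^2)}{\sigma_j^2}=-\frac{2\alpha_j\,\partial_l\sigma_j}{\sigma_j}. \tag{15}
$$

Indeed, the adjoint of the operator in (13) sends $z_j$ to $-2\alpha_jz_j$. Testing (13) against $\sigma_jz_j$ and taking real parts turns the sum in (14), with coefficients (15), into
$$
\sum_{j,l}\frac{\partial_l\sigma_j}{\sigma_j}\int\big(\mathfrak a_jF_{jl}+\mathfrak b_jG_{jl}\big)d\nu .
$$
The chain rule gives
$$
\nabla_x\chi_q=(\nabla_x\chi_q)_{\mathfrak a,\mathfrak b}+\sum_j\frac{\nabla\sigma_j}{\sigma_j}\big(\mathfrak a_j\partial_{\mathfrak a_j}+\mathfrak b_j\partial_{\mathfrak b_j}\big)\chi_q .
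$$
So (14) equals $\int[u_0\cdot(e_q+D\chi_q)+w\cdot\nabla_x\chi_q]\,d\nu$. By the computation (12) with $f(x)=x_q$, this is $\frac12\sum_l\partial_lA_{lq}$.

The extra term in (15) comes from the Itô covariation of $\Theta$ with the differentiated amplitudes. In [KC, Section 5.1] this covariation is placed in the negligible remainder, but it is of order one. It vanishes when each $\alpha_j\sigma_j^2$ is constant.

**The correction is necessary.** The following check is independent of our theorem. Take $d=2$, $n=1$, $k_1=e_1$, $J_1e_1=e_2$, $\alpha_1\equiv1$ and $\sigma_1^2=2+\cos x_2$. Then $w\cdot D=0$ and $\chi=w=\mathfrak b_1e_2$. The printed formulas give zero drift, and hence the generator
$$
\mathcal G=(2+\cos x_2)\,\partial_2^2 .
$$

Suppose this were the limit from every starting point, and let $P_t$ be its semigroup. Take $0\le f\in C_c^\infty(\mathbb R^2)$. The flow of $v^\varepsilon$ preserves Lebesgue measure, so Fatou's lemma gives $\int P_tf\,dx\le\int f\,dx$.

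As $t\downarrow0$, the functions $(P_tf-f)/t$ converge pointwise to $\mathcal Gf$. They are bounded below by $-\|\mathcal Gf\|_\infty\mathbf 1_{\operatorname{supp}f}$. A second use of Fatou's lemma gives
$$
0\ge\int\mathcal Gf\,dx=-\int f\cos x_2\,dx .
$$
This fails for any nonzero $f\ge0$ supported in $\{\cos x_2<0\}$. Our theorem gives instead the generator $\partial_2\big((2+\cos x_2)\,\partial_2\big)$, which preserves Lebesgue measure.
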